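\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\o}{{\operatorname{o}}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\MSm}{\mathbf{MSm}}
\newcommand{\ulMSm}{\mathbf{\underline{M}Sm}}
\newcommand{\ulMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\ulMNST}{\mathbf{\underline{M}NST}}
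\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\ulMV}{\underline{\mathrm{MV}}}
\newcommand{\ulMVfin}{\underline{\mathrm{MV}}^{\mathrm{fin}}}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{subsection}
\begin{document}

\title[Simultaneous compactification of Nisnevich squares]
{Simultaneous compactification of Nisnevich squares of modulus pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Miyazaki proved that the $\MV$-squares are cofinal among the compactifications of one Nisnevich square of normal modulus pairs. We prove this for all the Nisnevich squares of a finite diagram at once, and without normality, provided that the diagram has finite orbits. Neither finiteness condition can be omitted. We also show that the $\MV$-squares are exactly the squares with Nisnevich interior which have a Mayer--Vietoris sequence.
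\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Sheaves with modulus live on two categories: the category $\ulMSm$ of all modulus pairs over a field $k$, studied in \cite{KMSY1}, and its full subcategory $\MSm$ of proper pairs, studied in \cite{KMSY2}. Each carries a cd-structure in the sense of \cite{Vcd}. The distinguished squares of $\ulMSm$, called \emph{$\ulMV$-squares}, come from elementary Nisnevich squares of ambient spaces. Those of $\MSm$, called \emph{$\MV$-squares}, were introduced by Miyazaki \cite{Miy}.

The two theories are linked by the cofinality theorem of Kahn and Miyazaki \cite[Th. 1.5.6]{KM}, an earlier form of which is in \cite{KM18}. It says that every compactification of a Nisnevich square of normal modulus pairs is dominated by one which is an $\MV$-square.

That theorem treats one square at a time. A covering by three open subsets already gives several squares with common corners, and modifying a corner to repair one square may spoil another. This is a real difficulty: in Example \ref{ex:crown}, either of two squares of a diagram can be compactified to an $\MV$-square, but not both. The obstruction comes from the \emph{orbits} of the diagram, obtained by moving a point forwards along all arrows and backwards along the edges of the Nisnevich squares. We show that there is no obstruction when the orbits are finite. The main results are:
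\begin{enumerate}
\item Theorem \ref{thm:main} (simultaneous cofinality for finite diagrams with finite orbits);
\item Theorem \ref{thm:criterion} (valuative criterion for $\MV$-squares);
\item Theorem \ref{thm:etale} (on the small \'etale site, fibre products and Nisnevich covers can be preserved as well).
\end{enumerate}

Here is a special case of Theorem \ref{thm:main}.

\begin{Th}\label{thm:intro}
Let $D$ be a finite diagram in $\ulMSm$ whose interiors form a diagram of quasi-finite schemes over some fixed scheme. Give a compactification $N_i$ of each vertex $D(i)$. Then, after replacing $D$ by an isomorphic diagram, there is a compactification $D\to T$ such that $T(i)$ dominates $N_i$ for all $i$ and every $\ulMV$-square of $D$ becomes an $\MV$-square of $T$.
\end{Th}

The diagram may have loops, and its arrows need not be \'etale or minimal. For the ``strict'' diagrams of Definition \ref{def:marked} no replacement is needed, whether or not the ambient spaces are normal. The cofinality assertion of \cite{KM} is the case of a single normal square; it is not used in the proof.

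Theorem \ref{thm:criterion} also gives the converse of Miyazaki's Mayer--Vietoris theorem. This answers the question, raised at the end of \cite[\S 2]{KM18}, of describing all squares with Nisnevich interior whose Mayer--Vietoris sequence is exact.

\begin{Rk}
Three natural strengthenings are false. The hypothesis on orbits cannot be omitted (Example \ref{ex:crown}), although it is not a necessary condition (Remark \ref{rk:notnec}). The whole small \'etale site of a pair can be compactified at once if and only if the pair has dimension $\le 1$ (Proposition \ref{prop:whole}). Finally, the lower right corner of a compactified square cannot always be kept fixed (Example \ref{ex:corner}). The contrary is asserted in a supplementary clause of \cite[Th. 1.5.6]{KM}, and Corollary \ref{cor:corner} gives a substitute. That clause is correct when the corner is proper, and only the cofinality assertion is quoted in \cite{KMSY2}.
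\end{Rk}

The method is to regard a proper modulus pair as a function on the valued points of its interior. The conditions defining an $\MV$-square become inequalities between such functions, and we solve all of them together by Bellman's recursion for optimal paths \cite{Bel}. Valuations were brought into the theory of modulus pairs by Kelly and Miyazaki \cite{KeMi}, in connection with Temkin's spaces \cite{Tem}. The functions we use are the model functions attached to boundary divisors, as in \cite{YZ} and \cite{Song}. The use of flattening to extend a Nisnevich square over a compactification is taken from \cite[\S 2]{KM}, and our condition (V3) is a valuative form of the off-diagonal condition of \cite{Miy}.

Section \ref{s:statement} contains the definitions and the statement of Theorem \ref{thm:main}. Section \ref{s:functions} translates modulus pairs into functions, and Section \ref{s:criterion} proves the valuative criterion. Theorem \ref{thm:main} is proved in Section \ref{s:proof}. Section \ref{s:etale} treats the small \'etale site, and Section \ref{s:counter} gives the counterexamples. The appendix proves a technical result on direct images of model functions.

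\section{Marked diagrams; the simultaneous cofinality theorem}\label{s:statement}

We fix a field $k$. As in \cite{KM}, $\Sch$ is the category of separated $k$-schemes of finite type, and $\Sm\subset\Sch$ consists of the smooth ones. If $P\to X$ is \'etale in $\Sch$, we write $P^{[l]}$ for the open and closed subscheme of the $l$-fold fibre power of $P$ over $X$ formed by the tuples with pairwise distinct entries.

\subsection{The two cd-structures}

A \emph{modulus pair} $M=(\ol M,M^\infty)$ consists of $\ol M\in\Sch$ and an effective Cartier divisor $M^\infty$ whose complement $M^\o$, the \emph{interior}, is smooth. A morphism $f:M\to N$ of $\ulMSm$ is a morphism $M^\o\to N^\o$ such that the normalization $G$ of the closure of its graph in $\ol M\times\ol N$ is proper over $\ol M$ and $M^\infty|_G\ge N^\infty|_G$. The pairs with $\ol M$ proper form $\MSm$.

\begin{defn}
A morphism $f:M\to N$ is \emph{ambient} if it extends to $\ol f:\ol M\to\ol N$. An ambient morphism is \emph{strict} if the Cartier divisor $M^\infty-\ol f^*N^\infty$ is effective, \emph{minimal} if this divisor is zero, and \emph{\'etale minimal} if moreover $\ol f$ is \'etale.
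\end{defn}

If $\ol M$ is normal, every ambient morphism with source $M$ is strict. Commutative squares will be written
\[\xymatrix{
S(00)\ar[r]^v\ar[d]_q & S(01)\ar[d]^p\\
S(10)\ar[r]^u & S(11).
}\]
A square in $\Sch$ is an \emph{elementary Nisnevich square} if it is cartesian, $u$ is an open immersion, and $p$ is \'etale and is an isomorphism over the reduced complement of $u$.

\begin{defn}[\cite{KMSY1}]
An \emph{$\ulMVfin$-square} is a square of minimal morphisms whose ambient spaces form an elementary Nisnevich square. An \emph{$\ulMV$-square} is a square of $\ulMSm$ isomorphic to an $\ulMVfin$-square.
\end{defn}

If $f:M\to N$ is a morphism of $\MSm$ which is \'etale on interiors, $\OD(f)$ denotes the summand of $M\times_NM$ with interior $(M^\o)^{[2]}$ \cite[Th. 3.1.3]{Miy}.

\begin{defn}[{\cite[Def. 4.2.1]{Miy}}]\label{def:MV}
A square $T$ in $\MSm$ is an \emph{$\MV$-square} if
\begin{enumerate}
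\item it is cartesian;
\item it receives a morphism $S\to T$ from an $\ulMV$-square, inducing isomorphisms $S^\o\cong T^\o$ and $S(11)\cong T(11)$;
\item the morphism $\OD(q)\to\OD(p)$ is invertible.
\end{enumerate}
\end{defn}

\subsection{Three known results}

\begin{thm}[{\cite[I, Th. 5.2.2, Cor. 5.7.12]{RG}}]\label{thm:RG}
Let $f:Y'\to Y$ be a morphism in $\Sch$ and $U\subset Y$ an open subset. Consider the blow-ups of $Y$ with centre disjoint from $U$.
\begin{enumerate}
\item If $f$ is flat over $U$, the strict transform of $Y'$ is flat over one of them.
\item If $f$ is proper and is an isomorphism over $U$, one of them factors through $Y'$.
\end{enumerate}
\end{thm}

\begin{lemma}[{see \cite[Lem. 1.4.2]{KM}}]\label{lem:increase}
Let $F$ and $B$ be Cartier divisors on $Y\in\Sch$. If $B$ is effective and $F$ is effective on $Y-|B|$, then $F+nB$ is effective for large $n$.
\end{lemma}

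Let $\ulMNST$ be the abelian category of Nisnevich sheaves on the category $\ulMCor$ of modulus correspondences, and let $\Z_\tr(M)\in\ulMNST$ be the sheaf represented by $M$ \cite{KMSY1}.

\begin{thm}[{\cite[Th. 1 (3)]{Miy}}]\label{thm:Miy}
For an $\MV$-square $T$, the following sequence is exact in $\ulMNST$:
\begin{equation}\label{eq:MV}
0\to\Z_\tr(T(00))\to\Z_\tr(T(10))\oplus\Z_\tr(T(01))\to\Z_\tr(T(11))\to0.
\end{equation}
\end{thm}

\subsection{The simultaneous cofinality theorem}

An object of $\Comp(M)$ is a minimal morphism $M\to N$ with $N$ proper, such that $\ol M\to\ol N$ is a dense open immersion and $N^\infty=M_N^\infty+C$ for effective Cartier divisors $M^\infty_N$, $C$ with $|C|=\ol N-\ol M$. These objects form a nonempty cofiltered ordered set \cite[Def. 1.8.1, Lem. 1.8.2]{KMSY1}. For proper pairs $N'$, $N$ with the same interior, we say that $N'$ \emph{dominates} $N$ if the identity defines a morphism $N'\to N$.

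A \emph{finite diagram} $D$ in $\ulMSm$ consists of finitely many pairs $D(i)$ and finitely many morphisms between them, its \emph{arrows}. Loops and parallel arrows are allowed. We write $\Comp(D)$ for the ordered set of morphisms of diagrams $D\to T$ such that $D(i)\to T(i)$ is in $\Comp(D(i))$ for all $i$. Since $M\mapsto M^\o$ is faithful, every relation between the arrows of $D$ holds in $T$.

\begin{defn}\label{def:marked}
A \emph{marked diagram} is a finite diagram $D$ together with a set of $\ulMV$-squares formed by arrows of $D$, the \emph{marked squares}. It is \emph{strict} if its arrows are strict and its marked squares are $\ulMVfin$-squares. We write $\Comp^{\MV}(D)\subset\Comp(D)$ for the set of those $D\to T$ in which all marked squares become $\MV$-squares.
\end{defn}

\begin{defn}\label{def:orbit}
Let $D$ be a marked diagram and $K$ an algebraically closed extension of $k$. The \emph{orbit} of $x\in D(i)^\o(K)$ is the smallest subset of $\coprod_jD(j)^\o(K)$ which contains $x$ and is stable under images by the arrows of $D$ and under inverse images by the edges of the marked squares. We say that $D$ has \emph{finite orbits} if the orbit of $x$ is finite whenever $x$ lies over a generic point of some $D(i)^\o$.
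\end{defn}

The edges of the marked squares are \'etale on interiors. So if $x$ lies over $\eta$, its orbit is defined over the algebraic closure of $k(\eta)$ in $K$, and its cardinality depends only on $\eta$. In particular, if $D$ has finite orbits, the orbits of generic points have bounded cardinality.

\begin{ex}\label{ex:orbits}
(1) Suppose that there are quasi-finite morphisms $D(i)^\o\to Y$ commuting with the arrows. Each orbit lies above a single point of $Y(K)$, so $D$ has finite orbits for every marking.

(2) More generally, let $Y:\sC\to\Sch$ be a functor from a category with finitely many morphisms. Suppose that each $D(i)^\o$ is quasi-finite over some $Y(c_i)$, that each arrow lies over a morphism of $\sC$, and that the edges of the marked squares lie over identities. Each orbit lies above a finite subset of $\coprod_cY(c)(K)$, so $D$ has finite orbits. This applies to any functor from $\sC$ to the category of $\ulMV$-squares, for instance to a square with an action of a finite group.
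\end{ex}

We can now state the main theorem. With Example \ref{ex:orbits} (1), it implies Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $D$ be a marked diagram with finite orbits, and let $N_i\in\Comp(D(i))$ be given for each $i$.
\begin{enumerate}
\item If $D$ is strict, there is $(D\to T)\in\Comp^{\MV}(D)$ such that $T(i)$ dominates $N_i$ for all $i$. Hence $\Comp^{\MV}(D)$ is nonempty, cofiltered, and cofinal in $\Comp(D)$.
\item In general, there are an isomorphism of diagrams $D'\to D$, whose components are minimal, and $(D'\to T)\in\Comp^{\MV}(D')$ such that $T(i)$ dominates $N_i$ for all $i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:corner}
Let $S$ be any $\ulMVfin$-square and $(S\to T)\in\Comp(S)$. There is $N_1\in\Comp(S(11))$ such that, for every $N\in\Comp(S(11))$ dominating $N_1$, some $(S\to T')\in\Comp^{\MV}(S)$ dominates $T$ and satisfies $T'(11)=N$.

In particular one can take $T'(11)=(\ol T(11),T(11)^\infty+nC)$ for all large $n$, where $C$ is an effective Cartier divisor with support $\ol T(11)-\ol S(11)$.
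\end{cor}

Both statements are proved in Section \ref{s:proof}.

\section{Modulus pairs as functions on valued points}\label{s:functions}

\subsection{Model functions}

A \emph{valued field} will mean an algebraically closed extension $K$ of $k$ with a valuation $\nu:K\to\Gamma\cup\{\infty\}$ of any rank, trivial on $k$. Its value group $\Gamma$ is divisible, and its valuation ring $\sO_K$ is strictly henselian. From now on, a \emph{point} of $X\in\Sch$ is an element of $X(K)$ for some valued field $K$; the elements of the underlying space are called \emph{scheme points}. Lifts of a point are taken over the same $K$.

A point is \emph{generic} if it lies over a generic scheme point. It is \emph{integral on $X$} if it extends to $\Spec\sO_K\to X$, and the image of the closed point is then its \emph{centre}. Since every local domain is dominated by a valuation ring of its fraction field, we have:
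\begin{itemize}
\item[(C)] if $X$ is a dense open subset of $X'$, every scheme point of $X'$ is the centre of a generic point of $X$.
\end{itemize}

A \emph{compactification} of $X$ is a proper $k$-scheme $\wh X$ containing $X$ as a schematically dense open subset. Compactifications exist by Nagata's theorem. By taking closures of graphs, any two are dominated by a third, and any morphism $Y\to\wh X$ extends to a compactification of $Y$.

Let $I$ be a coherent ideal on $\wh X$ and $x$ a point of $X$. Then $x$ is integral on $\wh X$, and we let $\nu_I(x)\in\Gamma\cup\{\infty\}$ be the valuation of a generator of $I\sO_K$. Thus $\nu_{IJ}=\nu_I+\nu_J$ and $\nu_{I+J}=\min(\nu_I,\nu_J)$. For a Cartier divisor $E$ and $x$ outside $|E|$, we define $\nu_E(x)\in\Gamma$ in the same way, using a local equation at the centre. A \emph{boundary ideal} (or \emph{divisor}) is one which is trivial on $X$.

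\begin{defn}
The group $\sF(X)$ of \emph{model functions} is the group of functions on the points of $X$ generated by the $\nu_I$, where $I$ is a boundary ideal on a compactification of $X$. A \emph{gauge} on $X$ is a model function $\beta\ge0$ which vanishes only at the points integral on $X$.
\end{defn}

Model functions vanish at integral points, and they pull back along morphisms. We often omit pull-backs from the notation. We write $g^+=\max(g,0)$. The letter $L$ denotes a positive integer, independent of the point and of the valued field.

\begin{lemma}\label{lem:model}
Let $g,h\in\sF(X)$.
\begin{enumerate}
\item On any given compactification $\wh X$ there are boundary ideals $I,J$ with $g=\nu_I-\nu_J$.
\item The functions $\min(g,h)$ and $\max(g,h)$ lie in $\sF(X)$. So do $\min(g,\nu_H)$ and $(g-\nu_H)^+$, for any coherent ideal $H$ on a compactification.
\item If $g\ge0$ at generic points, then $g=\nu_E$ for an effective boundary divisor $E$ on some compactification. Hence inequalities between model functions can be checked at generic points.
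\item If $h\ge0$, and $g\le0$ wherever $h=0$, then $g\le Lh$ for some $L$. In particular, $|g|$ is bounded by a multiple of any gauge.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By blowing up and by Theorem \ref{thm:RG} (2), we may assume that $g=\nu_E$, where $E$ is an effective boundary divisor on the blow-up $\pi:\wh X'\to\wh X$ of a boundary ideal $J_0$. Write $\sO(1)=J_0\sO_{\wh X'}$. For large $n$ we have $\pi_*\sO(n)=J_0^n$, and $\sO(n)(-E)$ is generated by its direct image $I\subset J_0^n$. Then $g=\nu_I-\nu_{J_0^n}$.

(2) We have $\min(\nu_I-\nu_J,\nu_H)=\nu_{I+JH}-\nu_J$. The other assertions follow by adding or subtracting model functions.

(3) Write $g=\nu_I-\nu_J$ and blow up to make $I$, $J$ and $I+J$ invertible. Dividing $I$ and $J$ by $I+J$, we get $g=\nu_E-\nu_{E'}$ with $E$, $E'$ effective and disjoint. At a generic point centred on $E'$ we would have $g<0$. So $E'$ is empty by (C).

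(4) Write $g^+=\nu_E$ and $h=\nu_F$ with $E$, $F$ effective on the same compactification. By (C) we have $|E|\subset|F|$, whence $E\le LF$ for some $L$.
\end{proof}

By (3) and (C), the gauges are the functions $\nu_B$, where $B$ is an effective Cartier divisor with support $\wh X-X$. If $U\subset X$ is open and $H$ is an ideal on $\wh X$ with zero set $\wh X-U$, then $\nu_H$ is a gauge on $U$ and is infinite outside $U$. If $W$ is closed in $X_1\times\dots\times X_l$, the maximum of gauges on the $X_i$ is a gauge on $W$. This applies to fibre products and to the schemes $P^{[l]}$.

\subsection{\'Etale morphisms}

In this subsection $a:P\to X$ is an \'etale morphism in $\Sch$, and $\beta_P$, $\beta_X$ are gauges.

\begin{lemma}\label{lem:cover}
If $a$ is surjective, there is $L$ such that every point $x$ of $X$ has a lift $y$ with $\beta_P(y)\le L\beta_X(x)$.
\end{lemma}

\begin{proof}
Otherwise there is for each $n$ a point $x_n\in X(K_n)$ all of whose lifts satisfy $\beta_P(y)>n\beta_X(x_n)$. Let $K$ be the ultraproduct of the valued fields $K_n$ along a non-principal ultrafilter. For schemes of finite type, the formation of $K$-points, of $\sO_K$-points and of the functions $\nu_I$ commutes with the ultraproduct. Put $x=(x_n)\in X(K)$.

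Let $\Gamma_0\subset\Gamma$ be the convex subgroup generated by $\beta_X(x)$, and let $\nu'$ be the valuation of $K$ with values in $\Gamma/\Gamma_0$. For $\nu'$ the point $x$ is integral on $X$. The ring of $\nu'$ is strictly henselian, so $x$ has a lift $y=(y_n)$ which is integral on $P$ for $\nu'$. Thus $\beta_P(y)\in\Gamma_0$, that is, $\beta_P(y)\le L\beta_X(x)$ for some $L$. For infinitely many $n$, the point $y_n$ is then a lift of $x_n$ with $\beta_P(y_n)\le L\beta_X(x_n)$. This is a contradiction.
\end{proof}

\begin{defn}
Let $g\in\sF(P)$, $g\ge0$. We say that $g$ is \emph{bounded over $X$} if there is $L$ such that $\beta_P\le La^*\beta_X$ wherever $g>0$. We set
\[(a_\flat g)(x)=\max\{g(y)\mid a(y)=x\},\]
the maximum of the empty set being $0$.
\end{defn}

Boundedness does not depend on the gauges. It means that $\min(g,\beta_P-La^*\beta_X)\le0$, so it can be checked at generic points. The next proposition is proved in Appendix \ref{s:trace}.

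\begin{prop}\label{prop:push}
If $g$ is bounded over $X$, then $e\cdot a_\flat g\in\sF(X)$ for some integer $e\ge1$. One can take $e=1$ if every generic point of $X$ has at most one lift at which $g>0$.
\end{prop}

\subsection{The function of a modulus pair}\label{ss:pairs}

For $M\in\ulMSm$ and a point $x$ of $M^\o$, put $\mu_M(x)=\nu_{M^\infty}(x)$ if $x$ is integral on $\ol M$, and $\mu_M(x)=\infty$ otherwise.

\begin{lemma}\label{lem:adm}
A morphism $f:M^\o\to N^\o$ defines a morphism $M\to N$ if and only if $\mu_M\ge f^*\mu_N$.
\end{lemma}

\begin{proof}
Let $G$ be the normalized closure of the graph. It contains $M^\o$ as a dense open subset. If $f$ is a morphism of pairs, a point of $M^\o$ which is integral on $\ol M$ is integral on $G$ by properness, and the inequality follows from $M^\infty|_G\ge N^\infty|_G$.

Conversely, assume the inequality, and let $\wh N$ be a compactification of $\ol N$. Points of $M^\o$ integral on $\ol M$ map to points integral on $\ol N$. By (C), the closure of the graph in $\ol M\times\wh N$ therefore lies in $\ol M\times\ol N$, and $G$ is proper over $\ol M$. The inequality, applied to the valuations of the prime divisors of $G$, gives $M^\infty|_G\ge N^\infty|_G$.
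\end{proof}

Thus $M\mapsto(M^\o,\mu_M)$ is an equivalence from $\MSm$ to the category of smooth schemes with a gauge, in which morphisms do not increase the gauge. In particular, for proper pairs such that $M_1^\o\times_{N^\o}M_2^\o$ is smooth,
\begin{equation}\label{eq:fibre}
\mu_{M_1\times_NM_2}=\max(\mu_{M_1},\mu_{M_2}).
\end{equation}

For each $M\in\ulMSm$ we choose a \emph{reference} $N_0\in\Comp(M)$, with $N_0^\infty=M^\infty_{N_0}+C$, and we put
\[\delta_M=\mu_{N_0},\qquad\beta_M=\nu_C.\]
Then $\delta_M$ is a gauge on $M^\o$, $\beta_M$ is a gauge on $\ol M$, and $\beta_M\le\delta_M$. We have $\mu_M=\delta_M$ where $\beta_M=0$, and $\mu_M=\infty$ elsewhere. By Lemmas \ref{lem:adm} and \ref{lem:model} (4), for any morphism $f:M\to M'$ there is $L$ such that
\begin{equation}\label{eq:compare}
f^*\beta_{M'}\le L\beta_M,\qquad f^*\delta_{M'}\le\delta_M+L\beta_M.
\end{equation}
In particular, any $N\in\Comp(M)$ satisfies $\mu_N\le\delta_M+L\beta_M$ for some $L$. By Lemma \ref{lem:model} (3), restriction identifies $\sF(\ol M)$ with a subgroup of $\sF(M^\o)$.

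\begin{lemma}\label{lem:realise}
Let $g\in\sF(M^\o)$ with $0\le g\le L\beta_M$. There are a minimal morphism $M'\to M$, invertible in $\ulMSm$, and $N\in\Comp(M')$ such that $\mu_N=\delta_M+g$. If $g\in\sF(\ol M)$, one can take $M'=M$.
\end{lemma}

\begin{proof}
Write $g=\nu_E$, with $E$ effective on a compactification $\pi:\wh X\to\ol N_0$ of $M^\o$. By (C), $|E|\subset\pi^{-1}|C|$. Put
\[N=(\wh X,\pi^*N_0^\infty+E),\qquad M'=(\pi^{-1}(\ol M),\pi^*M^\infty).\]
The decomposition $N^\infty=(\pi^*M_{N_0}^\infty+E)+\pi^*C$ shows that $N\in\Comp(M')$, and $M'\to M$ is invertible because $\mu_{M'}=\mu_M$. If $g\in\sF(\ol M)$, we can take for $\wh X$ a compactification of $\ol M$, and then $\pi^{-1}(\ol M)=\ol M$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $a:P\to M$ be minimal and $b:P\to M'$ strict. For $g\in\sF(\ol P)$ and $e\ge1$, the function $(e(b^*\delta_{M'}-a^*\delta_M)+g)^+$ lies in $\sF(\ol P)$.
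\end{lemma}

\begin{proof}
On a suitable compactification $\wh P$ of $\ol P$, this function is $(-\nu_F)^+$ for a Cartier divisor $F$ whose restriction $e(P^\infty-\ol b^*M'^\infty)$ to $\ol P$ is effective. We may assume that $\wh P-\ol P$ is the support of an effective Cartier divisor $B$. By Lemma \ref{lem:increase}, $F+nB$ is effective for some $n$. Now $(-\nu_F)^+=(n\nu_B-\nu_{F+nB})^+$, and Lemma \ref{lem:model} (2) applies.
\end{proof}

\section{A valuative criterion for $\MV$-squares}\label{s:criterion}

\subsection{Statement}

Consider an elementary Nisnevich square in $\Sm$
\begin{equation}\label{eq:square}\begin{gathered}\xymatrix{
W\ar[r]\ar[d]&V\ar[d]^p\\ U\ar[r]&X
}\end{gathered}\end{equation}
and functions $\mu_W,\mu_V,\mu_U,\mu_X$ on the points of its corners. We put $\mu_U=\infty$ outside $U$, and consider three conditions.
\begin{itemize}
\item[(V1)] For every point $y$ of $W$, $\mu_W(y)=\max(\mu_U(p(y)),\mu_V(y))$.
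\item[(V2)] Every point $x$ of $X$ satisfies $\mu_U(x)=\mu_X(x)$, or has a lift $y$ to $V$ with $\mu_V(y)=\mu_X(x)$.
\item[(V3)] If $x$ has distinct lifts $y_1,y_2$ to $V$, then $\mu_U(x)\le\max(\mu_V(y_1),\mu_V(y_2))$.
\end{itemize}

\begin{thm}\label{thm:criterion}
Let $T$ be a square in $\MSm$ with interior \eqref{eq:square}, and let $\mu_W,\mu_V,\mu_U,\mu_X$ be the gauges of its corners. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $T$ is an $\MV$-square.
\item[\rm(ii)] The sequence \eqref{eq:MV} is exact in $\ulMNST$.
\item[\rm(iii)] Conditions {\rm(V1)}, {\rm(V2)} and {\rm(V3)} hold.
\end{itemize}
\end{thm}

The question in \cite{KM18} concerns exactness in the category $\MNST$ of sheaves on proper pairs. This is equivalent to (ii), since $\MNST\to\ulMNST$ is exact and fully faithful \cite[Th. 2]{KMSY2}. The implication (i) $\Rightarrow$ (ii) is Theorem \ref{thm:Miy}.

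\subsection{From exactness to the valuative conditions}

Fix a valued field $K$ and $\gamma\in\Gamma$. For $M\in\ulMSm$ put
\[\Phi(M)=\{x\in M^\o(K)\mid\mu_M(x)\le\gamma\}.\]
Finite correspondences act on the groups $\Z[M^\o(K)]$ of $0$-cycles over $K$. We claim that the morphisms of $\ulMCor$ respect the subgroups $\Z[\Phi(M)]$. Let $Z$ be an elementary correspondence in $\ulMCor(M,N)$. By definition, its normalized closure $G$ is proper over $\ol M$ and $M^\infty|_G\ge N^\infty|_G$. The image of $x\in\Phi(M)$ is supported on points $y$ with $(x,y)\in Z(K)$. Such a pair lifts to $G(K)$, and the lift is integral on $G$. Hence $\mu_N(y)\le\mu_M(x)$, which proves the claim. So
\[F(M)=\operatorname{Hom}(\Z[\Phi(M)],\Z)\]
is an additive presheaf on $\ulMCor$.

Let $S$ be an $\ulMVfin$-square and $x\in\Phi(S(11))$. The fibre of $\Phi(S(ij))$ above $x$ is the set of lifts of $x$ which are integral on $\ol S(ij)$. If $x$ is integral on $\ol S(10)$, then $u$ and $v$ are bijective on these fibres. If not, the fibres for $10$ and $00$ are empty, and the fibre for $01$ has one element because $\sO_K$ is henselian. So $\Phi(S)$ is a cocartesian square of sets. Therefore $F(S)$ is cartesian, which means that $F\in\ulMNST$ \cite[\S 2.2]{KMSY2}.

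Assume (ii). Applying $\operatorname{Hom}(-,F)$ to \eqref{eq:MV}, we find that $F(T)$ is cartesian, hence that $\Phi(T)$ is cocartesian. Its horizontal maps are injective, so $p$ induces a bijection
\[\Phi(T(01))-\Phi(T(00))\longrightarrow\Phi(T(11))-\Phi(T(10)).\]
For $\gamma=\max(\mu_U(p(y)),\mu_V(y))$, the existence of this map gives $\mu_W(y)\le\gamma$. For $\gamma=\mu_X(x)$, its surjectivity gives $\mu_U(x)\le\gamma$ or a lift with $\mu_V(y)\le\gamma$. The opposite inequalities hold by Lemma \ref{lem:adm}, whence (V1) and (V2). For $\gamma=\max(\mu_V(y_1),\mu_V(y_2))$, its injectivity gives (V3). This proves (iii).

\subsection{End of proof of Theorem \protect\ref{thm:criterion}}

Assume (iii). By \eqref{eq:fibre}, (V1) says that $T$ is cartesian. The pairs $\OD(p)$ and $\OD(q)$ have the same interior $V^{[2]}$. Their gauges at $(y_1,y_2)$ are $\max(\mu_V(y_1),\mu_V(y_2))$ and the maximum of this with $\mu_U(x)$. They agree by (V3). It remains to check Condition (2) of Definition \ref{def:MV}.

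Put $\wh X=\ol T(11)$ and $B=T(11)^\infty$. By Lemma \ref{lem:model} (3), we have $\mu_V-p^*\mu_X=\nu_E$ for an effective boundary divisor $E$ on a compactification $\wh V$ which maps to $\wh X$. Put $V'=\wh V-|E|$. The divisor $E+B|_{\wh V}$ defines the gauge $\mu_V$, so its support is $\wh V-V$. Hence:
\begin{itemize}
\item[(a)] $V'\times_{\wh X}X=V$;
\item[(b)] a point $y$ of $V$ is integral on $V'$ if and only if $\mu_V(y)=\mu_X(p(y))$.
\end{itemize}
Define $U'\to\wh X$ in the same way. Blowing up $\wh X$ outside $X$ and taking strict transforms preserves (a) and (b). By Theorem \ref{thm:RG} (1), we may therefore assume that $U'$ and $V'$ are flat over $\wh X$. In any scheme flat over $\wh X$, the inverse image of $X$ is the complement of a Cartier divisor, so it is schematically dense.

In particular $U\times_XU=U$ is schematically dense in $U'\times_{\wh X}U'$. The diagonal of $U'$, a closed immersion, is therefore an isomorphism. Thus $U'\to\wh X$ is a flat monomorphism of finite type, hence an open immersion \cite[17.9.1]{EGA}. Put $Z=(\wh X-U')_\red$ and $V'_Z=V'\times_{\wh X}Z$.

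\begin{claim}
The morphism $V'_Z\to Z$ is an isomorphism.
\end{claim}

\begin{proof}
Let $R$ be the closure of $V^{[2]}$ in $V'\times_{\wh X}V'$. By (C), any scheme point of $R$ is the centre of a point $(y_1,y_2)$ of $V^{[2]}$, say above $x$. By (b) and (V3) we have $\mu_U(x)\le\mu_X(x)$, so $x$ is integral on $U'$. Hence $R$ lies over $U'$.

The subscheme $V\times_XV=V\sqcup V^{[2]}$ is schematically dense in $V'\times_{\wh X}V'$. So the diagonal of $V'$ is an isomorphism over the complement of $R$. It follows that $V'_Z\to Z$ is a flat monomorphism, hence an open immersion.

Any scheme point $z$ of $Z$ is the centre of a point $x$ of $X$, which is not integral on $U'$. By (V2) and (b), $x$ has a lift which is integral on $V'$. The centre of this lift lies above $z$. So $V'_Z\to Z$ is surjective.
\end{proof}

By the claim, the flat morphism $V'\to\wh X$ is \'etale along $V'_Z$. Its \'etale locus $V''$ thus contains $V$ and $V'_Z$. The schemes $U'\times_{\wh X}V''$, $V''$, $U'$, $\wh X$, with the pull-backs of $B$, form an $\ulMVfin$-square $S$ with $S^\o=T^\o$ and $S(11)\cong T(11)$. By (b), (V1) and Lemma \ref{lem:adm}, the identity defines a morphism $S\to T$. This proves (i). \qed

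\section{Simultaneous cofinality}\label{s:proof}

By Lemma \ref{lem:adm} and Theorem \ref{thm:criterion}, we have to find large gauges on the $D(i)^\o$ which satisfy finitely many conditions. Each of (V1)--(V3) is a disjunction of inequalities. We shall decide in advance, at each point, which member of the disjunction is to hold. The resulting inequalities are recorded by ``moves''.

\subsection{Moves}

Let $(M_i)$ be a finite family of modulus pairs. We write $\delta_i$ and $\beta_i$ for $\delta_{M_i}$ and $\beta_{M_i}$ (see \S\ref{ss:pairs}).

\begin{defn}
A \emph{move} from $M_i$ to $M_j$ consists of morphisms $M_i\xleftarrow{a}P\xrightarrow{b}M_j$ in $\ulMSm$ and a \emph{cost} $c\in\sF(\ol P)$, $c\ge0$, such that
\begin{itemize}
\item[(M1)] $a$ is an \'etale minimal morphism followed by an isomorphism;
\item[(M2)] $\beta_P\le L(a^*\beta_i+c)$ on $P^\o$, for some $L$.
\end{itemize}
The move is \emph{univalent} if, for some $L$,
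\begin{itemize}
\item[(M3)] of any two distinct points of $P^\o$ with the same image under $a$, at least one satisfies $\beta_P\le Lc$.
\end{itemize}
It is \emph{strict} if $a$ itself is \'etale minimal and $b$ is strict.

A point $y$ of $P^\o$ is called a \emph{step} from $a(y)$ to $b(y)$. The step is \emph{free} if $c(y)=0$.
\end{defn}

By \eqref{eq:compare}, Conditions (M2) and (M3) may be checked with any gauges on the ambient spaces of $P$ and $M_i$, or of pairs isomorphic to them.

\subsection{A key proposition}

\begin{prop}\label{prop:key}
Give finitely many moves between the $M_i$, and an integer $n\ge0$. Assume that there is $r$ such that at most $r$ points of $\coprod M_i^\o$ can be reached from any generic point by sequences of steps, the empty sequence included. Then there are integers $e\ge1$, $n'\ge n$ and functions $g_i\in\frac1e\sF(M_i^\o)$ with
\[n\beta_i\le g_i\le n'\beta_i,\]
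such that the functions $\mu_i=\delta_i+g_i$ satisfy
\[\mu_i(a(y))\ge\mu_j(b(y))\quad\text{for every free step $y$.}\]
If all moves are univalent, one can take $e=1$. If all moves are strict, one can arrange in addition that $eg_i\in\sF(\ol M_i)$.
\end{prop}

\begin{proof}
By (M1), $\delta_P=a^*\delta_i$ wherever $\beta_P=0$. By Lemma \ref{lem:model} (4) and \eqref{eq:compare}, we can choose $L$ such that every move satisfies (M2), satisfies (M3) if it is univalent, and satisfies
\begin{equation}\label{eq:L}
\delta_P-a^*\delta_i\le L\beta_P,\quad b^*\delta_j-a^*\delta_i\le L\beta_P,\quad b^*\beta_j\le L\beta_P.
\end{equation}
Define integers
\[n_0=n,\qquad n_{s+1}=n_s+2L^2(1+n_s),\qquad A=2L^2(1+n_r).\]
Define functions on the points of $M_i^\o$ by $\mu_i^0=\delta_i+n\beta_i$ and
\begin{equation}\label{eq:bellman}
\mu_i^{s+1}(x)=\max\Bigl(\mu_i^s(x),\ \max_y\bigl(\mu_j^s(b(y))-Ac(y)\bigr)\Bigr),
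\end{equation}
where $y$ runs through the finitely many steps starting at $x$. Put $g_i^s=\mu_i^s-\delta_i$.

\begin{claim}\label{claim:induction}
For $s\le r+1$ we have $n\beta_i\le g_i^s\le n_s\beta_i$, and there is $e\ge1$ such that $eg_i^s\in\sF(M_i^\o)$ for all $i$. In the univalent case one can take $e=1$. In the strict case one can arrange in addition that $eg_i^s\in\sF(\ol M_i)$.
\end{claim}

\begin{proof}
This is clear for $s=0$. Assume it for some $s\le r$. For each move put
\[h=(b^*\mu_j^s-a^*\mu_i^s-Ac)^+.\]
Then $eh\in\sF(P^\o)$, and in the strict case $eh\in\sF(\ol P)$ by Lemma \ref{lem:strict}. By \eqref{eq:bellman}, $g_i^{s+1}-g_i^s$ is the maximum of $0$ and of the functions $a_\flat h$ for the moves starting at $M_i$.

By \eqref{eq:L} and the induction hypothesis,
\begin{equation}\label{eq:gain}
b^*\mu_j^s-a^*\mu_i^s\le L(1+n_s)\beta_P.
\end{equation}
Let $y$ be a point with $h(y)>0$. Since $A\ge2L^2(1+n_s)$, we get from \eqref{eq:gain}, and then from (M2),
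\begin{equation}\label{eq:support}
2Lc(y)<\beta_P(y),\qquad\beta_P(y)\le2L\beta_i(a(y)).
\end{equation}

The second inequality and \eqref{eq:gain} give $a_\flat h\le2L^2(1+n_s)\beta_i$. Hence $g_i^{s+1}\le n_{s+1}\beta_i$.

The second inequality, \eqref{eq:L} and $\beta_i\le\delta_i$ also give $\delta_P(y)\le(1+2L^2)\delta_i(a(y))$. So $eh$ is bounded over $M_i^\o$, and a positive multiple of $a_\flat h$ lies in $\sF(M_i^\o)$ by Proposition \ref{prop:push}. In the strict case, the second inequality shows that $eh\in\sF(\ol P)$ is bounded over $\ol M_i$. We then apply Proposition \ref{prop:push} to $\ol a$ instead; as $\ol a^{-1}(M_i^\o)=P^\o$, the result restricts to the same function on $M_i^\o$.

Finally, if the move is univalent, the first inequality of \eqref{eq:support} and (M3) show that $h$ is positive at no more than one point of each fibre of $a$. So Proposition \ref{prop:push} introduces no denominator. The claim for $s+1$ now follows from Lemma \ref{lem:model} (2).
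\end{proof}

Regard $\mu^s=(\mu_i^s)$ as one function on $\coprod M_i^\o$. By induction on $s$,
\[\mu^s(x)=\max\Bigl(\mu^0(x_l)-A\sum_{m=1}^lc(y_m)\Bigr),\]
the maximum being taken over the paths $x=x_0,x_1,\dots,x_l$ with $0\le l\le s$, where $y_m$ is a step from $x_{m-1}$ to $x_m$. If $x$ is generic, a path of length $r+1$ passes twice through some point. Removing the loop keeps the endpoint and does not increase the total cost. Hence $\mu^{r+1}=\mu^r$ at generic points.

By Claim \ref{claim:induction} and Lemma \ref{lem:model} (3), this equality holds at all points. By \eqref{eq:bellman}, it means that $\mu_i^r(a(y))\ge\mu_j^r(b(y))-Ac(y)$ for every step $y$. We take $g_i=g_i^r$ and $n'=n_r$.
\end{proof}

\subsection{The moves of a Nisnevich square}

\begin{lemma}\label{lem:moves}
Let $Q$ be an $\ulMV$-square whose corners are among the $M_i$. There are four univalent moves, strict if $Q$ is an $\ulMVfin$-square, with the following properties.
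\begin{enumerate}
\item Each step goes from a point to one of its inverse images under an edge of $Q$.
\item If functions on the corners of $Q^\o$ do not increase along the edges of $Q$, nor along free steps, then they satisfy {\rm(V1)--(V3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Moves can be transported along isomorphisms, so we may assume that $Q$ is an $\ulMVfin$-square. Write its interior as in \eqref{eq:square}, and let $\ol W,\ol V,\ol U,\ol X$ be the ambient spaces. Let $\wh X$ be a compactification of $\ol X$, let $H$ be an ideal with zero set $\wh X-\ol U$, and put $\zeta=\nu_H$. This is a gauge on $\ol U$, and it is infinite outside $\ol U$.

Choose a gauge $\beta_V$ on $\ol V$. The scheme $\ol V^{[2]}$ maps to $\ol U$. By Lemma \ref{lem:model} (4), after replacing $\beta_V$ by a multiple, we have:
\begin{itemize}
\item[(a)] if $x$ has distinct lifts $y_1,y_2$ to $\ol V$, then $\zeta(x)\le\max(\beta_V(y_1),\beta_V(y_2))$.
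\end{itemize}
Next apply Lemma \ref{lem:cover} to $\ol U\sqcup\ol V\to\ol X$. It gives a gauge $\beta_X$ on $\ol X$ such that:
\begin{itemize}
\item[(b)] every point $x$ of $\ol X$ satisfies $\zeta(x)\le\beta_X(x)$, or has a lift $y$ with $\beta_V(y)\le\beta_X(x)$.
\end{itemize}
On $\ol W$ we use the gauge $\max(\beta_V,\zeta)$.

In each of the four moves, $a$ is an edge of $Q$, $P$ is its source, and $b$ is the identity:
\[\begin{array}{c|c|c|c|l}
\text{move}&\text{direction}&a&\text{gauge on }\ol P&\text{cost }c\\ \hline
1&X\text{ to }U&u&\zeta&(\zeta-2\beta_X)^+\\
2&V\text{ to }W&v&\max(\beta_V,\zeta)&(\zeta-2\beta_V)^+\\
3&X\text{ to }V&p&\beta_V&(\beta_V-\beta_X)^++(2\beta_V-\zeta)^+\\
4&U\text{ to }W&q&\max(\beta_V,\zeta)&(2\beta_V-\zeta)^+
\end{array}\]
The costs lie in $\sF(\ol P)$ by Lemma \ref{lem:model} (2). The gauge on $\ol P$ is at most $2\beta_X+c$, $2\beta_V+c$, $\beta_X+c$ and $\zeta+c$ respectively, which gives (M2). Condition (M3) is empty for moves 1 and 2. For moves 3 and 4, by (a), one of any two distinct points of a fibre satisfies $\zeta\le\beta_V$. At this point the gauge on $\ol P$ equals $\beta_V$, and $c\ge\beta_V$. This gives (M3).

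Property (1) is clear. Let $\mu_W,\mu_V,\mu_U,\mu_X$ be as in (2). Since they do not increase along the edges, only one inequality has to be checked in (V1) and in (V2).

We prove (V1). Let $y$ be a point of $W$ above $x$. If $\zeta(x)\le2\beta_V(y)$, then $y$ is a free step of move 2, so $\mu_V(y)\ge\mu_W(y)$. Otherwise it is a free step of move 4, so $\mu_U(x)\ge\mu_W(y)$.

We prove (V2). If $\zeta(x)\le2\beta_X(x)$, then $x$ lies in $U$ and is a free step of move 1, so $\mu_X(x)\ge\mu_U(x)$. Otherwise (b) gives a lift $y$ with $\beta_V(y)\le\beta_X(x)$, and $2\beta_V(y)<\zeta(x)$. This is a free step of move 3, so $\mu_X(x)\ge\mu_V(y)$.

We prove (V3). By (a), one of the two lifts, say $y$, satisfies $\zeta(x)\le\beta_V(y)$. It lies in $W$ and is a free step of move 2. Hence $\mu_V(y)\ge\mu_W(y)\ge\mu_U(x)$.
\end{proof}

\subsection{End of proof of Theorem \protect\ref{thm:main}}\label{ss:end}

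Take $M_i=D(i)$. To each arrow $f:D(i)\to D(j)$ attach the move with $P=D(i)$, $a=\mathrm{id}$, $b=f$ and $c=0$. To each marked square attach the four moves of Lemma \ref{lem:moves}. All these moves are univalent, and they are strict if $D$ is. The points which can be reached from $x$ lie in the orbit of $x$, so the hypothesis of Proposition \ref{prop:key} holds. By \eqref{eq:compare}, we can choose $n$ with $\mu_{N_i}\le\delta_i+n\beta_i$ for all $i$.

Proposition \ref{prop:key} gives functions $\mu_i=\delta_i+g_i$, with $e=1$. By Lemma \ref{lem:realise}, $\mu_i=\mu_{T(i)}$ for some $T(i)\in\Comp(D'(i))$, where $D'(i)\to D(i)$ is a minimal isomorphism. In the strict case $D'(i)=D(i)$. We transport the arrows and the marking of $D$ to the $D'(i)$.

All steps of the move attached to an arrow are free. So the arrows define morphisms between the $T(i)$, by Lemma \ref{lem:adm}. By the same lemma, $T(i)$ dominates $N_i$. The marked squares of $T$ satisfy (V1)--(V3) by Lemma \ref{lem:moves}, so they are $\MV$-squares by Theorem \ref{thm:criterion}. The last assertion of (1) follows, because each $\Comp(D(i))$ is nonempty and cofiltered. \qed

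\begin{proof}[Proof of Corollary \ref{cor:corner}]
The square $S$, marked by itself, is strict and has finite orbits. Let $T_1\in\Comp^{\MV}(S)$ dominate $T$, and put $N_1=T_1(11)$. For $N$ dominating $N_1$, put
\[\mu_{ij}=\max(\mu_{T_1(ij)},\mu_N)=\mu_{T_1(ij)}+(\mu_N-\mu_{T_1(ij)})^+.\]
The references in \S\ref{ss:pairs} were arbitrary. Taking $T_1(ij)$ and $N$ as references, Lemmas \ref{lem:strict} and \ref{lem:realise} show that $\mu_{ij}$ is the gauge of an object $T'(ij)$ of $\Comp(S(ij))$. As $\mu_{11}=\mu_N$, we may take $T'(11)=N$. Taking the maximum with a function pulled back from $S(11)^\o$ preserves the inequalities along the edges, as well as (V1)--(V3). So $T'$ is an $\MV$-square. The last assertion follows from \eqref{eq:compare}.
\end{proof}

\section{The small \'etale site}\label{s:etale}

Let $M$ be any modulus pair. We write $M_\et$ for the category of \'etale morphisms $\pi:X\to\ol M$ in $\Sch$, and we regard $X$ as the modulus pair $(X,\pi^*M^\infty)$. Fix $N\in\Comp(M)$.

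\subsection{Finite diagrams}

\begin{thm}\label{thm:etale}
Let $D=(X_i)$ be a finite diagram in $M_\et$. There are compactifications $\pi_i:\wh X_i\to\ol N$ of the $X_i$, and effective Cartier divisors $\Lambda_i$ with support $\wh X_i-X_i$, such that the pairs
\[T_m(i)=(\wh X_i,\ \pi_i^*N^\infty+m\Lambda_i)\qquad(m\ge1)\]
form a cofinal sequence $(T_m)$ in $\Comp(D)$ with the following property. In every $T_m$, the cartesian squares of $D$ remain cartesian, its elementary Nisnevich squares become $\MV$-squares, and its Nisnevich covers become covers for the topology generated by the $\MV$-squares.
\end{thm}

\begin{proof}
A Nisnevich cover of a nonempty scheme is refined by a cover obtained by composing finitely many elementary ones \cite[\S 2]{Vun}. Add the corresponding squares and refinement maps to $D$. The assertion on covers then follows from the one on Nisnevich squares. Mark all elementary Nisnevich squares, and choose the references so that $\delta_i=\pi_i^*\mu_N+\beta_i$.

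We use the moves of \S\ref{ss:end}, and two more for each cartesian square $X_l=X_i\times_{X_h}X_j$. For these, $P=X_l$ and $b$ is the identity. The morphism $a$ is the projection to $X_i$, with cost $(\beta_j-\beta_i)^+$, or the projection to $X_j$, with cost $(\beta_i-\beta_j)^+$. Condition (M2) holds because $\max(\beta_i,\beta_j)$ is a gauge on $X_l$. Every point of the interior of $X_l$ is a free step of one of the two moves.

All moves are strict, and a step does not change the image of a point in $M^\o$. So Proposition \ref{prop:key} applies. It gives functions $\mu_i=\pi_i^*\mu_N+\lambda_i$, where $\lambda_i\ge\beta_i$ and $e\lambda_i\in\sF(X_i)$. Thus $e\lambda_i$ is a gauge on $X_i$. Write it as $\nu_{\Lambda_i}$ on a compactification which maps to $\ol N$.

The function $\pi_i^*\mu_N$ is constant along steps. Hence the $\lambda_i$ do not increase along free steps, and neither do the gauges $\mu_{T_m(i)}=\pi_i^*\mu_N+me\lambda_i$. As in \S\ref{ss:end}, it follows that $T_m\in\Comp^{\MV}(D)$. The additional moves give $\mu_{T_m(l)}=\max(\mu_{T_m(i)},\mu_{T_m(j)})$, so cartesian squares are preserved by \eqref{eq:fibre}. The sequence is cofinal by \eqref{eq:compare}.
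\end{proof}

\subsection{The whole site}

\begin{prop}\label{prop:whole}
The following are equivalent.
\begin{enumerate}
\item One can choose $T(X)\in\Comp(X)$, functorially in $X\in M_\et$, so that all elementary Nisnevich squares become $\MV$-squares.
\item $\dim\ol M\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (2). For $X\in M_\et$, choose a compactification $\pi:\wh X\to\ol N$. The set $\wh X-X$ is finite. Let $I$ be the boundary ideal whose stalk at each $w\in\wh X-X$ is generated by the maximal ideal of $\pi(w)$. Then $\lambda_X=\nu_I$ is a gauge on $X$. Let $T(X)\in\Comp(X)$ have gauge $\pi^*\mu_N+\lambda_X$.

Fix a point $x$ of $M^\o$, with centre $z$ on $\ol N$. At a point of $X$ above $x$, the function $\lambda_X$ is $0$ if the point is integral on $X$, and is $\nu_{\mathfrak m_z}(x)$ otherwise. The latter value does not depend on $X$ or on the point. Functoriality follows, since integral points map to integral points. Conditions (V1)--(V3) for a Nisnevich square $(W,V,U,X)$ in $M_\et$ likewise reduce to three facts. A point of $W$ is integral if and only if it is integral on $U$ and on $V$. A point of $X$ lifts to $U\sqcup V$, and an integral point has an integral lift. A point with two distinct integral lifts to $V$ is integral on $U$. This proves (1).

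Conversely, assume (1), and suppose that $M^\o$ has a closed scheme point $z$ with regular parameters $t_1,\dots,t_d$, where $d\ge2$. Let $O\subset M^\o$ be an open neighbourhood of $z$ on which the $t_i$ are defined and have $z$ as their only common zero. Consider the closed subsets of $O$
\[C=\{t_2=\dots=t_d=0\},\qquad C_n=\{t_2=t_1^n,\ t_3=\dots=t_d=0\}.\]
Then $O-z$ is the union of $O-C$ and $O-C_n$. Let $x_n$ be a point of $O$ defined by the discrete valuation ring $\sO_{C_n,z}$, with $\nu(t_1)=1$. It does not lie in $O-C_n$, so (V2) gives
\[\mu_{T(O-C)}(x_n)=\mu_{T(O-z)}(x_n).\]
In a compactification of $O$, the ideals of the reduced complements of $O-C$ and $O-z$ define gauges whose values at $x_n$ are $n$ and $1$. By Lemma \ref{lem:model} (4), there is $L$, independent of $n$, such that the left side is at least $n/L$ and the right side is at most $L$. This is impossible for $n>L^2$.
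\end{proof}

\section{Counterexamples}\label{s:counter}

\subsection{Infinite orbits}

\begin{ex}\label{ex:crown}
Let $\ell\ge2$ be invertible in $k$. Cover $X=\G_m$ by two nonempty open subsets $U$, $V$, and let $X'=U'\cup V'$ be a second copy. Let $D$ consist of the two Zariski squares, with empty divisors, and of the four arrows
\[U\to X',\quad V\to X',\quad U'\to X,\quad V'\to X\]
given by $t\mapsto t^\ell$. This is a commutative diagram of \'etale minimal morphisms, indexed by an ordered set with eight elements. If only one of the two squares is marked, $D$ has finite orbits, and Theorem \ref{thm:main} applies.

However, no diagram in $\MSm$ with interior $D^\o$ makes both squares $\MV$. Indeed, let $\xi$ be a generic point of $\G_m$ defined by the $t$-adic valuation, with $\nu(t)=1$. Then $m=\mu_X(\xi)$ and $m'=\mu_{X'}(\xi)$ are the multiplicities of the divisors at $0\in\P^1$, so they are positive. By (V2) and Lemma \ref{lem:adm},
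\[m=\min(\mu_U(\xi),\mu_V(\xi))\ge\mu_{X'}(\xi^\ell)=\ell m'.\]
By symmetry $m'\ge\ell m$, which is absurd.
\end{ex}

\begin{remark}\label{rk:notnec}
Finiteness of orbits is not necessary for a given diagram. In characteristic $0$, the automorphism $t\mapsto t+1$ of $(\A^1,\emptyset)$ has infinite orbits and acts on every $(\P^1,n\infty)$. We do not give a necessary and sufficient condition.
\end{remark}

\subsection{Corners and fibre products}

\begin{ex}\label{ex:corner}
One cannot always take $n=0$ in Corollary \ref{cor:corner}. Let $S$ be the constant square with value $(\A^1,\emptyset)$. Let $T(11)=(\P^1,\infty)$, and let the other three corners of $T$ be $(\P^1,2\infty)$. Suppose that $T'$ dominates $T$ and that $T'(11)\to T(11)$ is an isomorphism. At a generic point of $\A^1$ with $\nu(t)=-1$, the gauge of $T'(11)$ is $1$, while those of $T'(10)$ and $T'(01)$ are at least $2$. So (V2) fails, and $T'$ is not an $\MV$-square.
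\end{ex}

\begin{ex}
Preservation of all cartesian squares cannot be added to the conclusion of Theorem \ref{thm:main}. Let $H_1,H_2$ be distinct lines in $\P^2$, and put $U=\P^2-H_2$. In $\ulMSm$, the pair $(U,2H_1)$ is the fibre product of $(U,H_1)$ and $(\P^2,2H_1)$ over $(\P^2,H_1)$. In a cartesian compactification of this square, the gauge of the upper left corner is at most $\max(2\nu_{H_1},\nu_{H_1}+L\nu_{H_2})$ for some $L$, by \eqref{eq:fibre} and \eqref{eq:compare}. At a point where $\nu_{H_1}=L$ and $\nu_{H_2}=1$, this bound is $2L$. So that corner does not dominate $(\P^2,2H_1+H_2)$.
\end{ex}

\appendix

\section{Traces of model functions}\label{s:trace}
\setcounter{subsection}{1}
\setcounter{lemma}{0}

This appendix proves Proposition \ref{prop:push}. It uses only Theorem \ref{thm:RG} and Lemmas \ref{lem:model} and \ref{lem:cover} from the text.

\begin{lemma}\label{lem:trace}
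Let $a:P\to X$ be \'etale in $\Sch$, and let $g\in\sF(P)$, $g\ge0$, be bounded over $X$. Then the function
\[(\Tr g)(x)=\sum_{a(y)=x}g(y)\]
lies in $\sF(X)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a gauge on $X$.

\emph{Case 1: $a$ is an open immersion.} Let $\wh X$ be a compactification of $X$, and $H$ an ideal with zero set $\wh X-P$. There is $L$ such that $\nu_H\le L\beta$ wherever $g>0$. Apply Lemma \ref{lem:model} (1) to the schematic closure of $P$ in $\wh X$, and take inverse images of the ideals in $\sO_{\wh X}$. We get $g=\nu_I-\nu_J$, where $I$ and $J$ are ideals on $\wh X$ which are trivial on $P$. Choose $m$ with $H^m\subset I\cap J$. The functions
\begin{align*}
g'&=\min(\nu_I,m(L+1)\beta)-\min(\nu_J,m(L+1)\beta),\\
\chi&=((L+1)\beta-\nu_H)^+
\end{align*}
lie in $\sF(X)$. We claim that $\Tr g=\min((g')^+,mL\chi)$.

Where $\nu_H>(L+1)\beta$, both sides vanish. A point where $\nu_H\le(L+1)\beta$ lies in $P$ and satisfies $g'=g$. If $g=0$ there, both sides vanish again. If $g>0$, then $\chi\ge\beta$ and $g\le\nu_I\le mL\beta\le mL\chi$. This proves the claim.

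\emph{Case 2: $P$ is open in a finite locally free $X$-scheme $X'$.} The pull-back of $\beta$ is a gauge on $X'$. By Case 1, the extension of $g$ by zero is a model function on $X'$. Write it as $\nu_E$, with $E$ effective on a compactification $\wh X'$ which maps to a compactification $\wh X$ of $X$. The inverse image of $X$ in $\wh X'$ is $X'$, since $X'$ is proper over $X$.

By Theorem \ref{thm:RG} (1) we may assume that $\wh X'\to\wh X$ is flat. Being proper, flat and finite over a dense open subset, it is finite locally free. Let $E'$ be the norm of $E$ \cite[21.5]{EGA}. Locally on $\wh X$, the divisor $E$ has an equation $\phi$, and $E'$ has the equation $N(\phi)$. So $E'$ is a boundary divisor. For a point $x$ of $X$ we have $N(\phi)(x)=\prod_y\phi(y)^{m_y}$, where $m_y$ is the length at $y$ of the geometric fibre of $X'$ above $x$. Now $m_y=1$ if $y$ lies in $P$, and $\nu_E(y)=0$ otherwise. Hence $\Tr g=\nu_{E'}$.

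\emph{General case.} By the local structure of \'etale morphisms, $P$ is covered by open subsets $P_1,\dots,P_d$ such that $P_\alpha$ is open in a finite free scheme over an open subset $X_\alpha\subset X$. On a compactification $\wh P$, choose ideals $H_\alpha$ with zero sets $\wh P-P_\alpha$, and let $\beta_P$ be a gauge on $P$. Lemma \ref{lem:cover} gives $L$ with $\min_\alpha\nu_{H_\alpha}\le L\beta_P$. The model functions $\chi_\alpha=((L+1)\beta_P-\nu_{H_\alpha})^+$ then satisfy $\sum\chi_\alpha\ge\beta_P$. So $g\le m\sum\chi_\alpha$ for some $m$. Put
\[g_\alpha=\min\Bigl(g,\ m\sum_{\alpha'\le\alpha}\chi_{\alpha'}\Bigr)-\min\Bigl(g,\ m\sum_{\alpha'<\alpha}\chi_{\alpha'}\Bigr).\]
Then $g=\sum g_\alpha$ and $0\le g_\alpha\le\min(g,m\chi_\alpha)$.

Where $g_\alpha>0$, we have $g>0$ and $\nu_{H_\alpha}\le(L+1)\beta_P$. Thus $g_\alpha$ vanishes outside $P_\alpha$, and its restriction to $P_\alpha$ is bounded over $X$. By Lemma \ref{lem:model} (4), this restriction is bounded over $X_\alpha$. Its trace on $X_\alpha$ is therefore a model function by Case 2, and is bounded over $X$ by Lemma \ref{lem:model} (4) again. Case 1 now gives $\Tr g_\alpha\in\sF(X)$, and we sum over $\alpha$.
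\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push}]
On $P^{[l]}$ consider the model function
\[g_l(y_1,\dots,y_l)=\min(g(y_1),\dots,g(y_l)).\]
It is bounded over $X$, because $\max_i\beta_P(y_i)$ is a gauge on $P^{[l]}$. The scheme $P^{[l]}$ is empty for large $l$, and the inclusion--exclusion formula gives
\[a_\flat g=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\Tr g_l.\]
By Lemma \ref{lem:trace}, $e\cdot a_\flat g\in\sF(X)$ for some $e$. Under the additional hypothesis, $a_\flat g=\Tr g$ at generic points, hence everywhere by Lemma \ref{lem:model} (3).
\end{proof}

\end{document}
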